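# Exact laws for the pinning of a meniscus by stripe defects

Claude

*Autonomous unpublished manuscript*

ABSTRACT We determine how vertical chemical stripes deform the contact line on a vertical wall, using the full nonlinear Young–Laplace equation with gravity. For a narrow stripe of width $L$ and contact angle $\theta_B$ on a completely wetted wall, we prove that the maximum distortion is asymptotically $(2/\pi)[3(1-\cos\theta_B)L\ell^2]^{1/3}$, where $\ell$ is the capillary length. We obtain the whole limiting contact line in closed form, and find that the healing length also grows as $L^{1/3}$. The solution extends to any finite number of stripes and describes the crossover from collective to individual pinning. For wide stripes, we prove that the distortion approaches its saturated value as $L^{-3/2}e^{-L/2\ell}$, except at $\theta_B=\pi/2$, where the power is $-1/2$.

## I. Introduction

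Real solid surfaces are chemically heterogeneous, and a contact line resting on them is not straight. Theories of pinning and hysteresis are built on the response of the line to a single defect.$^{1,2}$ A vertical stripe on a plate dipped into a liquid is the simplest setting in which this response can be measured.

Marsh, Cazabat and co-workers$^{3}$ carried out such measurements for non-wetting stripes on a completely wetted plate. They found a narrow-stripe regime, in which the deformation depends on the width, and a wide-stripe regime, in which it does not. Cubaud and Fermigier$^{4}$ observed that neighboring defects pin a line collectively or individually, depending on their separation.

Luo et al.$^{5}$ reproduced these regimes in phase-field simulations. They supported them with an estimate in which the meniscus equation is linearized about a contact angle of $\pi/2$, as in the work of Pomeau and Vannimenus.$^{6}$ Later, Le Doussal and Wiese$^{7}$ solved the linearized problem exactly for any wall angle $\theta_A$. For a narrow stripe their kernel gives the logarithmic law of Joanny and de Gennes,$^{2}$ with a distortion $(\cos\theta_A-\cos\theta_B)L\ln(\ell/L)/(\pi\sin^2\theta_A)$.

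Nonlinear results are available for partial wetting without gravity. Boruvka and Neumann$^{8}$ found an exact minimal surface for periodic stripes, and Bachas et al.$^{9}$ developed a systematic expansion of the contact line energy. Recently, Feldman and Kim$^{10}$ analyzed isolated defects rigorously in the small-slope model.

None of these results gives the distortion in the situation of Ref. 3, where $\theta_A=0$. There the linear stiffness of the contact line vanishes and the linear prediction is infinite, so the problem is nonlinear however weak the defect is.

In this paper, we solve this case. We prove that near narrow defects the meniscus converges to the solution of a free boundary problem with slits, and we solve that problem exactly. To our knowledge, the resulting cube-root law and contact line shapes are new. We also prove the rate of saturation for wide defects of finite contrast, using the kernel of Ref. 7 as an input. The results are given in Section III and the proofs in the Appendix.

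## II. Meniscus model

We use the sharp-interface model that underlies the analytical estimate of Ref. 5. Lengths are measured in units of $\ell=\sqrt{\sigma_{lg}/\rho g}$ unless $\ell$ is written explicitly. The wall is the plane $x=0$, its local Young angle is $\theta(y)$, and we write $\beta=\cos\theta$. The meniscus height $Z(x,y)$ is bounded, is smooth for $x>0$, and obeys

$$\nabla\cdot TZ=Z,\qquad TZ\equiv\frac{\nabla Z}{\sqrt{1+|\nabla Z|^2}},\qquad -\mathbf e_x\cdot TZ\big|_{x=0}=\beta(y). \tag{1}$$

Because $\beta$ has jumps and the slope can be infinite at the wall, Young's condition is imposed in the usual weak form,

$$\int_{x>0}(TZ\cdot\nabla\varphi+Z\varphi)\,dx\,dy=\int\beta(y)\varphi(0,y)\,dy, \tag{2}$$

for all smooth $\varphi$ of bounded support. This problem has exactly one solution, and the solution is nondecreasing in $\beta$ (Appendix A). The contact line is $H(y)=Z(0^+,y)$. It is defined for almost every $y$, and bounds on it are understood in that sense.

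On a homogeneous wall, Eq. (1) has the first integral $(1+Z'^2)^{-1/2}=1-Z^2/2$. The meniscus is $O(e^{-x})$ far from the wall, and its height at the wall is

$$H_\theta=2\sin(\pi/4-\theta/2). \tag{3}$$

A stripe defect has $\theta=\theta_B$ for $|y|<L/2$ and $\theta=\theta_A$ elsewhere, with $0\le\theta_A<\theta_B<\pi$. We denote the two homogeneous menisci by $Z_A(x)$ and $Z_B(x)$, and their heights by $H_A$ and $H_B$. The contact line is lowest in the middle of the stripe, so the maximum distortion is

$$\xi_z=H_A-H(0).$$

Below, $c$ and $C$ are positive constants that may change from line to line, and $u_+=\max(u,0)$.

## III. Analytical results

### III.1 Narrow defects on a completely wetted wall

#### III.1.1 General pattern

Let $\theta_A=0$, so that $H_A=\sqrt2$. Fix positions $\eta_1<\dots<\eta_n$ and strengths $f_j>0$, and let $\varepsilon\to0$. We assume that $\beta=1$ outside intervals $I_j$ of length $o(\varepsilon)$ containing the points $y=\varepsilon\eta_j$, and that

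$$\int_{I_j}(1-\beta)\,dy=2\varepsilon^3f_j,\qquad \beta\ge-\beta_0, \tag{4}$$

with a fixed $\beta_0\in[0,1)$. The wettability inside each interval is otherwise arbitrary. In particular, the contrast need not be small.

Near the top of the meniscus we introduce a lateral coordinate $\eta$, a depth $\tau$ and a liquid thickness $X(\eta,\tau)$ through

$$y=\varepsilon\eta,\qquad z=\sqrt2-\varepsilon\tau,\qquad x=\sqrt2\,\varepsilon^2X. \tag{5}$$

As $\varepsilon\to0$, the undisturbed meniscus becomes $X=\tau_+^2/2$. Each defect becomes a dry slit $\{\eta=\eta_j,\ \tau\le D_j\}$ of unknown depth $D_j\ge0$. The excess free energy, in units of $2\varepsilon^4\sigma_{lg}\ell^2$, becomes

$$J[X,D]=\frac12\int|\nabla V|^2\,d\eta\,d\tau-\sum_jf_jD_j,\qquad V=\frac{\tau_+^2}{2}-X. \tag{6}$$

Here $X\ge0$, and $X$ vanishes on the slits and for $\tau\le0$.

The functional $J$ has a unique minimizer, whose wet region $\{X>0\}$ has the form $\tau>h(\eta)$ (Appendix B). We prove in Appendix C that the solution of Eq. (1) satisfies

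$$\frac{\sqrt2-H(\varepsilon\eta)}{\varepsilon}\to h(\eta),\qquad \sup_{y\in I_j}\frac{\sqrt2-H(y)}{\varepsilon}\to D_j. \tag{7}$$

The first limit is uniform on compact sets that avoid the points $\eta_j$.

The minimizer is described by $2n$ numbers, $a_j>0$ and $v_1<\dots<v_n$. Set $\eta_0=v_0=-\infty$ and $\eta_{n+1}=v_{n+1}=+\infty$. For $\eta_j<\eta<\eta_{j+1}$, let $v(\eta)$ be the unique root in $(v_j,v_{j+1})$ of

$$g(v)\equiv v-\sum_k\frac{a_k}{v-v_k}=\eta. \tag{8}$$

We show in Appendix B that these numbers are the unique solution of

$$\lim_{R\to\infty}\int_{-R}^{R}\frac{d\eta}{v(\eta)-v_j}=0,\qquad a_j^2\int_{-\infty}^{\infty}\frac{d\eta}{[v(\eta)-v_j]^2}=2f_j,\qquad j=1,\dots,n. \tag{9}$$

The contact line is then $h(\eta)=\operatorname{Re}\zeta(iv(\eta))$, and the slit depths are $D_j=\operatorname{Re}\zeta(iv_j)$, where

$$\zeta(w)=w+\frac1\pi\int_{-\infty}^{\infty}\ln\frac{w-iv(\eta)}{w-i\eta}\,d\eta,\qquad \operatorname{Re}w>0. \tag{10}$$

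This function has a simple characterization. Let $\eta(v)$ be the continuous nondecreasing inverse of $v(\eta)$, which equals $\eta_j$ on an interval around $v_j$. Then $\zeta$ is the only analytic function such that $\operatorname{Im}\zeta(iv)=\eta(v)$, the difference $\zeta-w$ is bounded, and $\zeta-w\to0$ as $w\to+\infty$.

#### III.1.2 One stripe defect

For one stripe at $\eta_1=0$, Eq. (4) reads $(1-\cos\theta_B)L=2\varepsilon^3f$. Symmetry gives $v_1=0$. Writing $a_1=b^2$, we have $\eta(v)=v-b^2/v$ for $|v|>b$ and $\eta(v)=0$ otherwise. The second condition in Eq. (9) becomes

$$2f=2b^4\int_b^\infty\Big(1+\frac{b^2}{v^2}\Big)\frac{dv}{v^2}=\frac{8b^3}{3}.$$

The function

$$\zeta(w)=\frac{2b}{\pi}\Big[1+\Big(\frac wb+\frac bw\Big)\arctan\frac wb\Big] \tag{11}$$

has the three properties listed after Eq. (10). Hence $D=\zeta(0)=4b/\pi=(48f)^{1/3}/\pi$. Restoring units, we obtain our main result: for every $0<\theta_B<\pi$,

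$$\boxed{\ \xi_z=\frac2\pi\Big[3(1-\cos\theta_B)\,L\,\ell^2\Big]^{1/3}\,[1+o(1)],\qquad L/\ell\to0.\ } \tag{12}$$

The stripe pulls on the line with the force $\sigma_{lg}(1-\cos\theta_B)L$. In complete wetting the meniscus therefore acts as a cubic spring, with restoring force $\pi^3\sigma_{lg}\xi_z^3/(24\ell^2)$.

To find the shape, put $w=ibe^s$ with $s>0$ in Eq. (11). This gives $\eta=2b\sinh s$ and $h=(2b/\pi)[1-\sinh s\,\ln\coth(s/2)]$. Eliminating $s$, we find the limiting contact line outside the stripe,

$$H_A-H(y)=\frac{\xi_z}{2}\Big[1-Y\operatorname{arsinh}\frac1Y\Big],\qquad Y=\frac{2|y|}{\pi\xi_z}. \tag{13}$$

This curve is independent of the material apart from its overall scale. It reaches the stripe at depth $\xi_z/2$, so exactly half of the distortion is taken up by a vertical part running along the stripe.

We define the healing length $\xi_y$ as the distance at which the depression has halved again, to $\xi_z/4$. Then

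$$\xi_y/\xi_z\to\frac{\pi}{4u}\approx0.36,\qquad\text{where }\sinh u=2u,\ u>0. \tag{14}$$

Thus the healing length is also proportional to $(L\ell^2)^{1/3}$, and is much larger than the stripe width.

#### III.1.3 Two stripe defects

Next, we consider two equal narrow stripes whose centers are a distance $d$ apart. Let $\xi_z^{(1)}$ be the single-stripe value in Eq. (12). There are three regimes.

If $d/\xi_z^{(1)}\to0$, both stripes fit into one interval $I_1$ and their strengths add. The pinning is collective. The depth on the stripes is asymptotically $2^{1/3}\xi_z^{(1)}$, and the outer profile is Eq. (13) with this scale.

If $d/\xi_z^{(1)}\to\infty$, the stripes decouple, as explained at the end of Appendix C. The pinning is individual, and each stripe obeys Eqs. (12) and (13).

If the ratio is fixed, we take $\eta_{1,2}=\mp d/(2\varepsilon)$. Symmetry gives $v_{1,2}=\mp b$ and $a_1=a_2=a$, so $v(\eta)$ solves the cubic equation $v-2av/(v^2-b^2)=\eta$. Equations (9) and (10) reduce to

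$$\int_0^\infty\frac{d\eta}{v^2-b^2}=0,\qquad a^2\int_0^\infty\frac{v^2+b^2}{(v^2-b^2)^2}\,d\eta=f,\qquad D=\frac1\pi\int_0^\infty\ln\Big|\frac{v^2-b^2}{\eta^2-b^2}\Big|\,d\eta. \tag{15}$$

These equations give the entire crossover. It takes place at separations of order $(L\ell^2)^{1/3}$, far larger than $L$.

### III.2 Wide defects

We now allow any $0\le\theta_A<\theta_B<\pi$. Monotonicity in $\beta$ shows that $\xi_z$ is nondecreasing in $L$ and is at most $\xi_z^*=H_A-H_B$. It also shows that the profile seen from the edge of the stripe, $H(y+L/2)$, decreases to a limiting curve as $L$ grows.

In Appendix D we prove that, for large $L$,

$$c\,L^{-\nu}e^{-L/2}\le\xi_z^*-\xi_z\le C\,L^{-\nu}e^{-L/2},\qquad \nu=\begin{cases}3/2,&\theta_B\ne\pi/2,\\ 1/2,&\theta_B=\pi/2.\end{cases} \tag{16}$$

The constants depend only on the two angles. The decay length, measured from the edge of the stripe, is thus exactly $\ell$ at any contrast. The right angle used for the linearization in Refs. 5 and 6 is exceptional, since it gives a different power from every other angle. A stripe that is more wettable than the wall is covered by the symmetry $Z\to-Z$, $\theta\to\pi-\theta$.

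## IV. Summary and conclusion

In this work, we have derived the narrow and wide regimes of pinning by stripes from the nonlinear meniscus equation. On a completely wetted wall, the distortion and the healing length of a narrow stripe grow as the cube root of its width. The prefactors and the limiting contact line are explicit, and any finite pattern of narrow stripes reduces to quadratures and finitely many equations. For wide stripes, we have determined the approach to saturation up to a constant factor.

The results concern equilibrium with a sharp interface. Precursor films, line tension and hysteresis within each material are not included, and we have not estimated the correction in Eq. (12). We have made no comparison with measured profiles. Equations (12) and (13) contain no adjustable parameter and can be tested in the geometry of Ref. 3.

## Appendix

### A. Comparison and density estimates

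The tools in this appendix are standard.$^{11-14}$ We give them in the form needed for discontinuous $\beta$ with $|\beta|\le1$.

*Existence.* Exhaust the half plane by smooth bounded domains that are unions of unit discs, and approximate $\beta$ by smooth data with $|\beta|<1$. These problems have classical solutions.$^{12}$ The Concus–Finn height bound$^{11}$ and the interior gradient estimate$^{13}$ give a subsequence that converges smoothly on compact subsets of $x>0$. Equation (2) passes to the limit because $|TZ|\le1$.

Multiplying Eq. (1) by $Z$ times a cutoff and integrating by parts bounds $\int|\nabla Z|$ uniformly on unit squares, up to the wall. Hence $H$ exists, and Eq. (2) holds for the test functions used below.

*Comparison.* Let $Z_1,Z_2$ be solutions with data $\beta_1,\beta_2$. Test the difference of their equations with $\chi^2(Z_1-Z_2)_+$, where $\chi=e^{-a|\mathbf r-\mathbf r_0|}$, $\mathbf r=(x,y)$ and $0<a<1$. Since $(TZ_1-TZ_2)\cdot\nabla(Z_1-Z_2)\ge|TZ_1-TZ_2|^2$ and $|\nabla\chi|\le a\chi$, we get

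$$(1-a)\int\chi^2(Z_1-Z_2)_+^2\,dx\,dy\le\int\chi^2(\beta_1-\beta_2)(H_1-H_2)_+\,dy. \tag{17}$$

This proves uniqueness, monotonicity in $\beta$, and $|Z|\le\sqrt2$.

The same calculation applies to barriers in a subdomain. An upper barrier $\bar Z$ satisfies $\nabla\cdot T\bar Z\le\bar Z$ inside, $-\mathbf e_x\cdot T\bar Z\ge\beta$ on the wall, and $\bar Z\ge Z$ on the rest of the boundary. Then $\bar Z\ge Z$ throughout the subdomain. For lower barriers all inequalities are reversed.

For one stripe, comparing $Z(x,y)$ with $Z(x,2y_0-y)$ in $y>y_0>0$ shows that $Z$ is nondecreasing in $|y|$. We define $H(0)$ as the limit of $H(y)$ as $y\to0$.

*Density.* Take a ball of radius $r$ centered in the closure of the gas region, and suppose that $\beta\ge-\beta_0$ on the part of the wall inside it. Then the gas volume $m(r)$ in the ball satisfies

$$m(r)\ge cr^3\quad\text{for }r\le r_0, \tag{18}$$

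where $c$ and $r_0$ depend only on $\beta_0$. By symmetry, the same holds for the liquid if $\beta\le\beta_0$. No condition is needed for a ball that misses the wall.

To prove this, let $A_1$ and $A_2$ be the areas of the meniscus and of the dry wall in the ball. Apply the divergence theorem in the gas to $\mathbf e_x$ and to the unit field $(-TZ,(1+|\nabla Z|^2)^{-1/2})$, whose divergence is $-Z$. For almost every $r$ this gives

$$A_2\le A_1+m',\qquad A_1-\beta_0A_2\le m'+\sqrt2\,m.$$

The isoperimetric inequality in a half space then yields $m^{2/3}\le C(A_1+m')\le C(m'+m)$. For small $r$ the last term can be absorbed on the left, and integration gives Eq. (18).

### B. Solution of the limiting problem

We combine the energy release calculation of fracture mechanics,$^{15}$ the sliding method,$^{16}$ and conformal mapping of the kind used for seepage problems.$^{17}$

*Existence and regularity.* Since $V=0$ at $\tau=0$, the trace inequality gives, on every vertical line,

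$$\int_0^D V(\eta,\tau)^2\,d\tau\le CD\int|\nabla V|^2\,d\eta\,d\tau. \tag{19}$$

On a slit the left side is $D_j^5/20$. Thus $\int|\nabla V|^2\ge cD_j^4$, and a minimizer exists by weak compactness. All $D_j$ are positive, because a slit of small length $\delta$ gains $f_j\delta$ and, by scaling, costs $O(\delta^4)$. Truncating $V$ preserves the constraints and lowers the energy, so $0\le V\le\max_jD_j^2/2$.

At fixed $D_j$ this is the classical obstacle problem.$^{18}$ Off the slits, $X$ is continuously differentiable and

$$\nabla^2X=\mathbf 1_{\{X>0\}}. \tag{20}$$

This holds across $\tau=0$ as well, since $0\le X\le\tau_+^2/2$. Odd reflection shows that $X$ is $C^1$ up to each side of a slit.

Put $\zeta=\tau+i\eta$ and $\zeta_j=D_j+i\eta_j$. Near a tip, the same reflection applies in the variable $\omega=\sqrt{\zeta-\zeta_j}$. Therefore $X$ is $C^1$ in $\omega$, and $X=\kappa_j\operatorname{Re}\omega+o(|\omega|)$ with $\kappa_j\ge0$.

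*Force balance.* Displace the tip along the field $\chi\mathbf e_\tau$, where $\chi$ is a radial cutoff equal to 1 near the tip. Up to fixed boundary terms, the local energy is $\int(\frac12|\nabla X|^2+X)$. Stationarity gives

$$f_j=\int\Big[\big(\tfrac12|\nabla X|^2+X\big)\chi_\tau-X_\tau\nabla X\cdot\nabla\chi\Big]d\eta\,d\tau.$$

As the support of $\chi$ shrinks, only the term $\kappa_j\operatorname{Re}\omega$ contributes. Its integrand is $-\kappa_j^2\chi'(r)/(8r)$, where $r=|\zeta-\zeta_j|$. Hence

$$f_j=\pi\kappa_j^2/4. \tag{21}$$

*Uniqueness.* Let $(X,D)$ and $(\tilde X,\tilde D)$ be minimizers. Choose $s>0$ with $s\ge\tilde D_j-D_j$ for all $j$, and set

$$U=X(\eta,\tau)-\tilde X(\eta,\tau+s).$$

This function is bounded above and is nonpositive outside a strip of finite width in $\tau$. By Eq. (20), it is subharmonic where it is positive. The maximum principle in a strip gives $U\le0$.

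Taking $\tilde X=X$ shows that $X$ is nondecreasing in $\tau$. The wet region is therefore a simply connected set $W=\{\tau>h(\eta)\}$.

Suppose now that $s=\max_j(\tilde D_j-D_j)$ is positive. Then $U$ is harmonic in $W$. At a tip where the maximum is attained, Eq. (21) gives $U=o(|\omega|)$. Hopf's lemma forces $U\equiv0$ in $W$, which contradicts $U\sim-s\tau$ at large $\tau$. Exchanging the two minimizers gives $\tilde D=D$. Letting $s\to0$ in both comparisons gives $\tilde X=X$.

*Conformal map.* By Eq. (20), the function

$$\Lambda=X_\tau+i(\eta-X_\eta)$$

is analytic in $W$. It has three properties.

1. Its real part is positive in $W$ and tends to zero at every boundary point other than a tip.
2. At a tip, reflection in $\omega$ gives a simple pole, $\Lambda=\kappa_j/(2\omega)+O(1)$.
3. Away from the tips, $\Lambda-\zeta=-V_\tau+iV_\eta$ is bounded, because $V$ and $\nabla^2V$ are bounded. It tends to zero as $\tau\to\infty$, where $V$ is harmonic.

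Thus $\Lambda$ maps $W$ properly onto the right half plane. A large positive value is taken once near each tip and, by Rouché's theorem, once near infinity. The degree is therefore $n+1$.

Let $\zeta(w)$ map the half plane $\operatorname{Re}w>0$ conformally onto $W$. A proper self-map of a half plane is rational. Hence $\Lambda(\zeta(w))$ has $n+1$ simple poles on the extended imaginary axis, one for each tip and one for $\zeta=\infty$. We place the last at $w=\infty$ and fix the remaining scale and shift of $w$ so that

$$\Lambda=w+\sum_j\frac{a_j}{w-iv_j},\qquad a_j>0. \tag{22}$$

On the axis, $\Lambda=ig(v)$. By property 3, $\zeta-w$ is bounded and tends to zero as $w\to+\infty$.

At boundary points of $W$ off the lines $\eta=\eta_k$ we have $\nabla X=0$, and so $\Lambda=i\eta$. As $w\to iv$, every limit value of $\operatorname{Im}\zeta$ therefore lies in the finite set $\{g(v),\eta_1,\dots,\eta_n\}$. The set of limit values is connected, so it is a single number $\eta(v)$.

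The resulting function $\eta(v)$ is continuous and equals $\eta_j$ near $v_j$. It is piecewise either constant or equal to the increasing function $g$, and $\eta(v)-v$ is bounded. It is consequently the function described after Eq. (10).

The imaginary part of the integral term in Eq. (10) is the Poisson integral of $\eta(v)-v$, and this term vanishes as $w\to+\infty$. This proves Eq. (10). Since $\eta(v)$ is Lipschitz, $\zeta$ is continuous up to the axis. It follows that $h(\eta)=\operatorname{Re}\zeta(iv(\eta))$ is continuous for $\eta\ne\eta_j$.

Finally, property 2 and Eq. (22) give $\omega\sim\kappa_j(w-iv_j)/(2a_j)$. With Eq. (21), this means

$$\zeta'(iv_j)=0,\qquad \zeta''(iv_j)=\frac{\kappa_j^2}{2a_j^2}=\frac{2f_j}{\pi a_j^2}.$$

Differentiating Eq. (10) gives $\zeta'(w)=\pi^{-1}\int d\eta/[w-iv(\eta)]$, with symmetric limits at infinity. These two conditions are therefore exactly Eq. (9).

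*Converse.* Given any solution of Eq. (9), define $\zeta$ and $\Lambda$ by Eqs. (10) and (22). Since $\operatorname{Re}\zeta'>0$, the map $\zeta$ is one-to-one onto a region $\tau>h(\eta)$. On the interval where $\eta(v)=\eta_j$, the function $\operatorname{Re}\zeta(iv)$ is strictly concave with its maximum at $v_j$, which produces the slit tip.

Integrate $X_\tau-iX_\eta=\Lambda-i\eta$. The result is constant along the boundary, where we set it to zero, and it increases with $\tau$. Extended by zero, it satisfies Eqs. (20) and (21).

The function $\Lambda-\zeta$ is real far out on the axis. By reflection it equals an imaginary multiple of $1/w$ plus $O(w^{-2})$, so $V$ is bounded. The sliding argument now applies and identifies $X$ with the minimizer. Hence Eq. (9) has only one solution.

### C. Convergence to the limiting problem

We prove Eq. (7) by matching upper and lower bounds on the energy, and then use Eq. (18) to locate the contact line.

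*The excess energy.* Let $\Sigma$ consist of the meniscus, with upward normal $\mathbf N=(N_1,N_2,N_3)$, and the dry part of the wall, where we set $\mathbf N=\mathbf e_x$. Let $\mathbf n(z)=(n_1,0,n_3)$ be the normal of the undisturbed meniscus at height $z$. Thus $n_3=1-z^2/2$ and $n_1=\sqrt{1-n_3^2}$ for $0\le z\le\sqrt2$. We continue $\mathbf n$ by $\mathbf e_z$ below this range and by $\mathbf e_x$ above it. For $Z\le\sqrt2$, define

$$E=E_+-\int(1-\beta)(\sqrt2-H)\,dy,\qquad E_+=\frac12\int_\Sigma|\mathbf N-\mathbf n|^2dA+\frac12\int(-Z)_+^2\,dx\,dy. \tag{23}$$

Per unit $dx\,dy$, the meniscus contributes to $E_+$ the nonnegative amount

$$\sqrt{1+|\nabla Z|^2}-1+\tfrac12Z^2+n_1(Z)\,\partial_xZ. \tag{24}$$

The dry wall contributes $\int_H^{\sqrt2}(1-n_1)\,dz$ per unit $dy$. The last term of Eq. (24) is a total derivative, so $E$ is the usual sum of surface, gravitational and wetting energies, measured from $Z_A$.

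The solution $Z$ satisfies $E[Z]\le E[\tilde Z]$ for every bounded trial meniscus $\tilde Z\le\sqrt2$ with locally integrable gradient that equals $Z_A$ outside a bounded set. To see this, insert a cutoff $\chi(\mathbf r/R)$ in both energies. Convexity and Eq. (2) bound their difference below by $-2\int|\nabla\chi||\tilde Z-Z|$. This tends to zero as $R\to\infty$, because Eq. (17) with $a\to0$ shows that $Z_A-Z$ is square integrable. In particular, $E[Z]\le E[Z_A]=0$.

*Upper bound.* Let $(X,D)$ minimize $J$, and set

$$\hat X=(1-\chi)\tau_+^2/2+\chi\,(X-\delta)_+,$$

where $\chi(|\zeta|/R)$ is a decreasing cutoff and $R$ is large. This function is locally Lipschitz and vanishes near the slits. Its $\tau$ derivative is locally bounded away from zero where $\hat X>0$.

Letting $\delta\to0$ and then $R\to\infty$, the Dirichlet integral of $\tau_+^2/2-\hat X$ tends to that of $V$. The second limit uses Hardy's inequality, $\int V^2/\tau^2\le4\int|\nabla V|^2$.

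Define a trial meniscus by $Z_A(x)=\sqrt2-\varepsilon[2\hat X(\eta,\tau)]^{1/2}$. It is undisturbed outside the support of $\chi$. Inside, $x=\sqrt2\varepsilon^2\hat X\,[1+O(\varepsilon)]$. On both its wet and dry parts,

$$\tfrac12|\mathbf N-\mathbf n|^2dA=\varepsilon^4\big[\,|\nabla(\hat X-\tau_+^2/2)|^2+O(\varepsilon)\big]d\eta\,d\tau.$$

For small $\varepsilon$, its depth on $I_j$ is at least $\varepsilon D_j$. Therefore

$$\limsup_{\varepsilon\to0}\frac{E[Z]}{2\varepsilon^4}\le\min J. \tag{25}$$

*Compactness.* Suppose that $E_+\le C\lambda^4$ for some scale $\lambda\to0$. Use the coordinates of Eq. (5) with $\lambda$ in place of $\varepsilon$. To allow for overhangs, define $\sqrt2\lambda^2X_\lambda(\eta,\tau)$ as the total length of liquid on the line normal to the wall at $(y,z)$. This function is nondecreasing in $\tau$, and $Z\le Z_A$ gives $X_\lambda\le\tau_+^2/2+o(1)$ locally.

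On $\Sigma$ put $d\mu=dA/\lambda^2$ and $\mathbf p=(-N_2,\,N_3-n_3)/(\sqrt2\lambda)$. Then

$$\frac12\int|\mathbf p|^2d\mu\le\frac{E_+}{2\lambda^4}.$$

We project these measures onto a bounded window of the $(\eta,\tau)$ plane. The divergence theorem in the liquid shows that $N_1\,d\mu$ projects to $d\eta\,d\tau$. Since $1-N_1\le|\mathbf N-\mathbf n|^2+C\lambda^2$ on the window, $\mu$ projects to $d\eta\,d\tau$ with an error of total mass $O(\lambda^2)$. The other two components of the divergence theorem, together with $n_3=\sqrt2\lambda\tau_++O(\lambda^2)$, give

$$\nabla(X_\lambda-\tau_+^2/2)=\mathbf p\,\mu+O(\lambda) \tag{26}$$

as measures on the window.

By the Cauchy–Schwarz inequality, $|\nabla X_\lambda|$ has mass at most $C(s+\lambda^2)^{1/2}$ on any vertical strip of width $s$ in the window. Along a subsequence, the monotone functions $X_\lambda(\eta,\cdot)$ therefore converge in $L^1_{\rm loc}$ to a limit $X(\eta,\cdot)$, locally uniformly in $\eta$.

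Apply $\frac12|\mathbf p|^2\ge\mathbf p\cdot\boldsymbol\varphi-\frac12|\boldsymbol\varphi|^2$ to compactly supported test fields $\boldsymbol\varphi(\eta,\tau)$, use Eq. (26), and take the supremum over $\boldsymbol\varphi$. This yields

$$\frac12\int|\nabla V|^2\,d\eta\,d\tau\le\liminf\frac{E_+}{2\lambda^4}. \tag{27}$$

Let $h(\eta)$ be the depth up to which $X(\eta,\cdot)$ vanishes. It is finite by Eq. (19).

*Absence of gas fingers.* We claim that the scaled depth of the contact line, at any sequence of points tending to $\eta_*$, has upper limit at most $h(\eta_*)$.

Suppose otherwise. Then there are wall points in the closure of the gas, with $\eta\to\eta_*$, at a fixed depth $\tau_*>h(\eta_*)$. Choose $h(\eta_*)<\tau_1<\tau_2<\tau_*$. By the convergence just proved and monotonicity, there is an $a>0$ such that $X_\lambda(\eta,\tau_1)\ge a$ for all $\eta$ near $\eta_*$ and all small $\lambda$.

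Apply Eq. (18) at these wall points with $r=a\lambda^2$. For a set of $y$ of measure at least $c\lambda^2$, there is a point $x<r$ where $Z<\sqrt2-\lambda\tau_2$. For the same $y$, the bound $X_\lambda\ge a$ gives a point $x>r$ where $Z>\sqrt2-\lambda\tau_1$.

The meniscus must thus rise through the height $\lambda(\tau_2-\tau_1)$ as $x$ increases. On the rising part, Eq. (24) is at least $n_1\partial_xZ$, with $n_1$ close to 1. Hence $E_+\ge c\lambda^3$. This contradicts $E_+\le C\lambda^4$ and proves the claim.

*Identification of the limit.* First take $\lambda=\max(\varepsilon,E_+^{1/4})$. This tends to zero, because $E\le0$ implies $E_+\le C\varepsilon^3$. Along a subsequence of any given sequence, the claim bounds the depth on the defects by $C\lambda$. Using $E\le0$ again gives $E_+\le C\varepsilon^3\lambda$, and so $\lambda\le C\varepsilon$. Hence $E_+=O(\varepsilon^4)$, and we may now take $\lambda=\varepsilon$.

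For a subsequential limit $X$, put $D_j=h(\eta_j)$. Let $\bar D_j$ be the mean of $(\sqrt2-H)/\varepsilon$ over $I_j$ with weight $1-\beta$, so that

$$\frac{E}{2\varepsilon^4}=\frac{E_+}{2\varepsilon^4}-\sum_jf_j\bar D_j.$$

The claim gives $\limsup\bar D_j\le D_j$. Equations (25) and (27) then show that $(X,D)$ minimizes $J$ and that $\bar D_j\to D_j$. By uniqueness of the minimizer, the whole family converges.

The largest scaled depth on $I_j$ lies between $\bar D_j$ and $D_j+o(1)$. This proves the second limit in Eq. (7). The claim also gives the upper bound in the first limit.

*Absence of residual films.* It remains to bound the depth from below near a point $\eta_*\notin\{\eta_j\}$. The depth is nonnegative, so we may assume $0<\tau_*<h(\eta_*)$. For small $\delta$, continuity of $h$ and monotonicity in $\tau$ imply that $X_\varepsilon\to0$ uniformly for $|\eta-\eta_*|\le2\delta$ and $\tau\le\tau_*+2\delta$.

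Fix $a>0$ and put $x_1=\sqrt2\varepsilon^2a\delta^2$. For small $\varepsilon$ we have

$$Z(x_1,\varepsilon\eta)\le\sqrt2-\varepsilon(\tau_*+\delta)\qquad\text{for }|\eta-\eta_*|\le\delta. \tag{28}$$

Otherwise a point with $x=x_1$ at depth $\tau_*+\delta$ would be liquid. Equation (18), in a ball of radius $x_1/2$, would then give a nearby line with $X_\varepsilon\ge ca\delta^2$.

On the rectangle $0<x<x_1$, $|\eta-\eta_*|<\delta$, let $\bar Z$ be the surface

$$x=\sqrt2\varepsilon^2a\,[\tau-\bar h(\eta)]^2,\quad \tau>\bar h(\eta),\qquad \bar h=\tau_*-(\tau_*+\delta)\frac{(\eta-\eta_*)^2}{\delta^2}.$$

Its curvature is $O(a)$ uniformly in $\varepsilon$, so $\nabla\cdot T\bar Z\le1\le\bar Z$ for small $a$ and $\varepsilon$. It meets the wall at zero angle. It lies above $Z$ at $x=x_1$ by Eq. (28), and on the two sides because $\bar Z\ge\sqrt2$ there.

Thus $\bar Z$ is an upper barrier, and the scaled depth is at least $\bar h(\eta)$. Letting $\tau_*\uparrow h(\eta_*)$ completes the proof of Eq. (7).

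*Distant groups of defects.* The argument uses only bounded windows and compactly supported changes of $Z_A$. If groups of defects are separated by distances much larger than $\varepsilon$, we center one window on each group. The windows are disjoint for small $\varepsilon$, so Eqs. (25) and (27) hold with sums over the groups. Each group then converges to its own minimizer.

### D. Saturation for wide defects

*Linear response.* Let $\gamma(x)=(1+Z_B'^2)^{-1/2}$ and $S=\gamma(0)=\sin\theta_B>0$. Linearizing Eq. (1) about $Z_B$, with a change $m(y)$ in $\beta$, gives

$$\mathcal L\Phi\equiv\partial_x(\gamma^3\partial_x\Phi)+\gamma\,\partial_y^2\Phi-\Phi=0,\qquad -S^3\partial_x\Phi\big|_{x=0}=m(y). \tag{29}$$

Le Doussal and Wiese$^{7}$ solved this problem. The Fourier transform of the bounded solution at the wall is $\tilde m(q)/K(q)$. With $r=\sqrt{1+q^2}$ and $t=\sqrt{(1+S)/2}$, their Eq. (2) for a vertical wall reads

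$$K(q)=\frac St+\frac{S^2(r^2-1)(tr+t^2+1)}{tP(r)}=\frac{S\,Q(r)}{P(r)}, \tag{30}$$

where

$$P=r^2+3tr+3t^2-1,\qquad Q=Sr^3+t(2+S)r^2+(3-S)r+t(1-S).$$

For $S<1$, the Routh–Hurwitz criterion places all zeros of $Q$ in $\operatorname{Re}r<0$. For $S=1$ we have $Q=rP$. We can therefore deform the inverse transform of $1/K$ onto the cut $q=iu$, $u>1$. Direct multiplication gives $\operatorname{Im}[Q(ik)\overline{P(ik)}]=Sk(k^2+1)(k^2+4)$, so the response to a point force is

$$G(y)=\frac1\pi\int_1^\infty\frac{k(k^2+1)(k^2+4)}{|Q(ik)|^2}\,e^{-u|y|}\,du,\qquad k=\sqrt{u^2-1}. \tag{31}$$

As $k\to0$, the fraction is proportional to $k$ if $S<1$ and to $1/k$ if $S=1$. Hence $G(y)$ is asymptotic to a positive multiple of $|y|^{-\nu}e^{-|y|}$, with $\nu$ as in Eq. (16).

Equation (31) also provides a check on the constant in Eq. (12). Setting $S=0$ formally gives $G\simeq1/(2\pi y^2)$ for small $|y|$. The tail of Eq. (13) is $\pi^2\xi_z^3/(48y^2)=(1-\cos\theta_B)L/(2\pi y^2)$, in agreement.

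*Barriers.* Take $m(y)=m_0(|y|-L/2)$, where $m_0$ rises smoothly from 0 at argument 0 to 1 at argument 1. By Eq. (31), $\Phi(0,0)=\int Gm\,dy$ lies between two positive multiples of $L^{-\nu}e^{-L/2}$ for large $L$. Since $\xi_z^*-\xi_z=H(0)-H_B$, it suffices to show that $H(0)-H_B$ is comparable to $\Phi(0,0)$.

By the maximum principle, $0<\Phi\le\Phi_\infty$, where $\Phi_\infty(x)$ is the solution for $m\equiv1$. It is comparable to $e^{-x}$, because $1-\gamma=O(e^{-2x})$. Comparison with the response to a fixed localized source bounds $\Phi$ below within any fixed distance of the support of $m$. The Harnack and Schauder estimates then give, uniformly in $L$,

$$|\nabla\Phi|+|\nabla\nabla\Phi|\le C\Phi. \tag{32}$$

Let $\phi$ be any positive multiple of $\Phi$, and put $\psi=\phi^{3/2}(1-\delta e^{-x})$. Differentiation gives $\mathcal L\phi^{3/2}\ge\frac12\phi^{3/2}$. By Eq. (32), we can fix a small $\delta$ such that $\mathcal L\psi\ge\frac14\phi^{3/2}$. On the stripe, $\partial_x\phi=0$ and $\partial_x\psi=\delta\phi^{3/2}$.

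For the functions

$$Z_\pm=Z_B+\phi\mp\psi,$$

the nonlinear remainders in Eq. (1) and in its boundary condition are $O(\phi^2)$. Hence there is a $\delta_0\in(0,1/4]$, independent of $L$ and of the multiple, with the following property. Wherever $\phi\le\delta_0$, the function $Z_+$ satisfies the upper-barrier inequalities and $Z_-$ the lower-barrier inequalities, both in the interior and on the stripe.

*Lower bound.* Take $\phi=c\Phi$ with $c$ small, so that $\phi\le\delta_0$ everywhere. Outside the stripe, $-\mathbf e_x\cdot TZ_-=\cos\theta_B+O(c)\le\cos\theta_A$. Thus $Z_-$ is a lower barrier in the whole half plane, and $H(0)-H_B\ge c\Phi(0,0)$.

*Upper bound.* Apply Eq. (17) to $Z$ and $Z_B$ with $a=1/2$. The integral of $(Z-Z_B)^2$ over a unit disc centered in $|y|\le L/2-R$ is then at most $Ce^{-R}$.

If $Z-Z_B>\delta_0/4$ at the center, Eq. (18) for the liquid bounds the same integral below by a constant independent of $R$. Here we use that $Z_B$ is Lipschitz and that $\cos\theta_B<1$. We can therefore fix $R$, independently of $L$, so that $Z-Z_B\le\delta_0/4$ for $|y|\le L/2-R$.

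With $y_1=L/2+1$ we have $m(y)+m(2y_1-y)\ge1$, and hence $\Phi(x,y_1)\ge\Phi_\infty(x)/2$. Harnack's inequality and the lower bound near the wall give $\Phi\ge ce^{-x}$ on the lines $|y|=L/2-R$. Also, $Z-Z_B\le Z_A-Z_B\le Ce^{-x}$. We may thus choose $\phi=C\Phi$, with $C$ independent of $L$, so that $\phi/2>Z-Z_B$ on these lines.

Consider the region where $|y|<L/2-R$ and $\phi<\delta_0$. There $Z_+-Z_B\ge\phi/2$, so $Z_+>Z$ on every part of its boundary other than the wall. Hence $Z\le Z_+$ in this region. For large $L$ the region contains a neighborhood of the origin in $x>0$, which gives $H(0)-H_B\le C\Phi(0,0)$ and proves Eq. (16).

## References

(1) P. G. de Gennes, Rev. Mod. Phys. **57**, 827 (1985).

(2) J. F. Joanny and P. G. de Gennes, J. Chem. Phys. **81**, 552 (1984).

(3) The experiments of Marsh et al. and Cazabat et al. are Refs. 8 and 9 of Ref. 5. We rely on the account given there.

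(4) T. Cubaud and M. Fermigier, J. Colloid Interface Sci. **269**, 171 (2004).

(5) K. Luo, M.-P. Kuittu, C. Tong, S. Majaniemi, and T. Ala-Nissila, *Phase field modeling of wetting on structured surfaces*, arXiv:cond-mat/0602486.

(6) Y. Pomeau and J. Vannimenus, J. Colloid Interface Sci. **104**, 477 (1985).

(7) P. Le Doussal and K. J. Wiese, Phys. Rev. E **82**, 011108 (2010); arXiv:0908.4001.

(8) L. Boruvka and A. W. Neumann, J. Colloid Interface Sci. **65**, 315 (1978).

(9) C. Bachas, P. Le Doussal, and K. J. Wiese, Phys. Rev. E **75**, 031601 (2007).

(10) W. M. Feldman and I. C. Kim, *The pinning effect of dilute defects*, arXiv:2512.11152; *Solutions of the Bernoulli one-phase problem with a defect*, arXiv:2609.17066.

(11) R. Finn, *Equilibrium Capillary Surfaces* (Springer, New York, 1986).

(12) C. Gerhardt, Ann. Scuola Norm. Sup. Pisa (4) **3**, 157 (1976).

(13) N. Korevaar, Proc. Sympos. Pure Math. **45**, Part 2, 81 (1986).

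(14) For density estimates in capillarity, which adapt an argument of De Giorgi, see G. De Philippis and F. Maggi, Arch. Ration. Mech. Anal. **216**, 473 (2015).

(15) J. R. Rice, J. Appl. Mech. **35**, 379 (1968).

(16) H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

(17) P. Ya. Polubarinova-Kochina, *Theory of Ground Water Movement* (Princeton University Press, Princeton, 1962).

(18) A. Friedman, *Variational Principles and Free-Boundary Problems* (Wiley, New York, 1982).
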